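\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[bottom=3cm, top=3cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lift}[1]{\overline{#1}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Magnetic lifts via the adjoint equation]{Magnetic lifts of 3D contact sub-Riemannian manifolds via the adjoint equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barilari, Bossio and Franceschi associated a four-dimensional sub-Riemannian structure with a magnetic field on a contact three-manifold, and described its extremal trajectories and its step. We give a short proof of their theorem, starting from the definition of the extremals. In a suitable coframe the adjoint equation splits into three elementary relations, which determine all abnormal trajectories at once, whether or not the field vanishes along them. Neither the symplectic characterization of abnormal extremals nor the Goh condition is needed as an input. The same coframe gives the magnetic geodesic equations and the step over the zero locus.
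\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A magnetic field $dA$ on a Riemannian surface $N$ defines a sub-Riemannian structure on $N\times\R$, with distribution $\ker(dz-A)$. Montgomery showed that its normal trajectories cover the paths of charged particles, and that its abnormal ones detect the zeros of the field (see \cite{Mon95} and \cite[Chapter~12]{Mon02}). For a nonzero constant field in the plane one obtains the Heisenberg group.

Barilari, Bossio and Franceschi \cite{BBF} extended this correspondence to the case where the base is itself a contact sub-Riemannian manifold. The purpose of this note is to simplify the proof of their main result, Theorem~\ref{t:main} below. We also recover the results that accompany it, Proposition~\ref{p:geo} and Theorem~\ref{t:step}.

\subsection{Horizontal magnetic fields and their geodesics}
Let $M$ be a three-dimensional manifold with a contact form $\omega$ and a metric $g$ on $\D=\ker\omega$, normalized so that $-d\omega|_{\D}$ is the area form. Let $X_0$ be the Reeb field, $X_1,X_2$ a local positive orthonormal frame of $\D$, and $\nu_1,\nu_2,\omega$ the coframe dual to $X_1,X_2,X_0$. Thus $d\omega=-\nu_1\wedge\nu_2$.

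A \emph{horizontal magnetic potential} is a one-form $A=A_1\nu_1+A_2\nu_2$. Its \emph{magnetic field} is the Rumin differential \cite{Rum}
\begin{equation}\label{eq:rumin}
\beta=d_HA:=dA',\qquad A':=A+dA(X_1,X_2)\,\omega .
\end{equation}
Since $d\omega(X_1,X_2)=-1$, we have $\beta(X_1,X_2)=0$, that is,
\begin{equation}\label{eq:b}
\beta=b\wedge\omega,\qquad b:=\beta(\cdot,X_0)=\beta_1\nu_1+\beta_2\nu_2 .
\end{equation}
As in \cite{BBF}, we fix a potential throughout. If a closed Rumin two-form has only local potentials, $M$ is to be replaced by the domain of one of them.

The \emph{magnetic geodesics with charge $q\in\R$} are the projections to $M$ of the solutions of the Hamiltonian system of
\[
H_{q}(\xi)=\frac12\sum_{i=1}^2\big(\la\xi,X_i\ra+qA_i\big)^2,\qquad \xi\in T^*M .
\]
They depend only on $q\beta$, by the following form of \cite[Proposition~1]{BBF}. Here $\nabla$ is the Tanno connection, $\tau=\Tor(X_0,\cdot)$, and $J$ is the rotation $JX_1=X_2$, $JX_2=-X_1$.

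\begin{proposition}\label{p:geo}
A smooth horizontal curve $\gamma$ in $M$ is a magnetic geodesic with charge $q$ if and only if, for some smooth function $\alpha$ of time,
\begin{equation}\label{eq:lorentz}
\nabla_{\dot\gamma}\dot\gamma=\alpha\,J\dot\gamma,\qquad
\dot\alpha=g(\tau(\dot\gamma),\dot\gamma)+q\,b(\dot\gamma).
\end{equation}
\end{proposition}

\subsection{The lifted structure and its extremals}
Let $\lift M=M\times\R$, with coordinate $w$ on the second factor. The \emph{lifted distribution} $\lift\D$ has the orthonormal frame
\[
Y_1=X_1+A_1\partial_w,\qquad Y_2=X_2+A_2\partial_w .
\]
Its horizontal curves are the Lipschitz curves $\lift\gamma=(\gamma,w)$ with $\gamma$ horizontal and $\dot w=A(\dot\gamma)$. For instance, the potential $\frac{x^2}{2}dy$ on the Heisenberg group lifts it to the Engel group \cite[Example~1.1]{BBF}.

The main result is \cite[Theorem~2]{BBF}, which we state with (a) and (b) as equivalences. We do not need to assume that $\lift\D$ is bracket generating.

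\begin{theorem}\label{t:main}
Let $\lift\gamma:[0,T]\to\lift M$ be a horizontal curve and $\gamma$ its projection to $M$.
\begin{itemize}
\item[(a)] $\lift\gamma$ is a normal extremal trajectory if and only if $\gamma$ is a magnetic geodesic for some charge.
\item[(b)] $\lift\gamma$ is an abnormal extremal trajectory if and only if $\iota_{\dot\gamma}\beta=0$ almost everywhere.
\item[(c)] In the region $\{\beta\ne0\}\times\R$ the distribution $\lift\D$ has step $3$, with growth vector $(2,3,4)$, and through each point there passes a unique abnormal extremal trajectory.
\end{itemize}
\end{theorem}

Uniqueness refers, as usual, to unparametrized curves: the region is foliated by curves, and the abnormal trajectories contained in it are exactly the Lipschitz paths in the leaves.

\subsection{The step over the zero locus}
Let $\ord_p\beta\in\{0,1,\dots,\infty\}$ be the least $k$ such that $X_{i_k}\cdots X_{i_1}\beta_j(p)\neq0$ for some $i_1,\dots,i_k,j\in\{1,2\}$. The next statement collects \cite[Theorems~3 and~4, Proposition~15]{BBF}.

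\begin{theorem}\label{t:step}
The step of $\lift\D$ along $\{p\}\times\R$ is $3+\ord_p\beta$. In particular, suppose that $\beta(p)=0$ and set $L=(d\beta_1,d\beta_2)|_p:T_pM\to\R^2$.
\begin{itemize}
\item[(i)] If $\rank L=2$, the step is $4$.
\item[(ii)] If $\rank L=1$, choose $j$ with $d\beta_j|_p\ne0$ and let $\Sigma$ be the surface $\{\beta_j=0\}$ near $p$. The step is $5$ if $T_p\Sigma=\D_p$, and $4$ otherwise.
\item[(iii)] If $\rank L=0$, the step is at least $5$.
\end{itemize}
\end{theorem}

\subsection{Comparison with earlier work}
The substance of Theorem~\ref{t:main} is part (b). In \cite[Propositions~14 and~16]{BBF}, abnormal extremals are first identified with characteristic curves of the symplectic form on the annihilator of $\lift\D$. The Goh condition is then invoked to pass to a five-dimensional submanifold of $T^*\lift M$, and the kernel of the restricted form is computed, separately off and on the zero locus. Here all these steps are replaced by writing down the adjoint equation, which reads
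\[
\alpha\,\dot\gamma=0,\qquad \dot\alpha=q\,b(\dot\gamma),\qquad \dot q=0,
\]
and multiplying the second relation by $\alpha$. Moreover, derivatives of the potential enter the proofs of (b), (c) and Proposition~\ref{p:geo} only through the definition $\beta=dA'$. This removes the explicit brackets in \cite[Lemma~12]{BBF}, as well as the Poisson brackets, Christoffel symbols and formulas for the coefficients of $d_HA$ used there to obtain \eqref{eq:lorentz}. For part (a), and for the induction and rank count in Theorem~\ref{t:step}, we keep the arguments of \cite{BBF}, which are already short.

The tools themselves are not new. The one-form $\theta$ used below appears in the proof of \cite[Proposition~14]{BBF}. It also corresponds to the connection form in Mitsumatsu's pre-quantum prolongation \cite[Section~1.4]{Mit}, where, for nowhere vanishing curvature, the Engel property and the characteristic line field are obtained by constructing Engel--Darboux coordinates (see also \cite[Section~9]{Pia}). Writing the adjoint equation in a coframe is classical, see Hsu \cite{Hsu} and \cite[Chapter~5]{Mon02}; versions in terms of flows and of connections are in \cite{JR} and \cite[Section~3]{Gro20}. Extremals of general lifted structures are studied in \cite{Gro12}. For the whole horizontal bundle of a principal connection, abnormality is expressed through the curvature in \cite{ILSS}. In our case $\lift\D$ is a proper subbundle of that bundle, which accounts for the additional multiplier $\alpha$.

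\subsection{Structure of the paper}
Section~\ref{s:prel} recalls the definition of extremals and the adjoint equation. Theorem~\ref{t:main} and Proposition~\ref{p:geo} are proved in Section~\ref{s:lift}, and Theorem~\ref{t:step} in Section~\ref{s:zero}. Section~\ref{s:final} contains an example and a by-product of the proof.

\section{Preliminaries}\label{s:prel}

\subsection{Extremal trajectories}\label{s:ext}
Let $Y_1,Y_2$ be an orthonormal frame of a rank-two distribution. A horizontal curve $c$, defined on $[0,T]$, is an integral curve of a time-dependent field
\[
U_t=u_1(t)Y_1+u_2(t)Y_2,\qquad u\in L^\infty([0,T],\R^2).
\]
Let $P_{t,T}$ be the flow of this field from time $t$ to time $T$. A curve of covectors $\lambda(t)$ along $c$ is \emph{adjoint} if $\lambda(t)=P_{t,T}^*\lambda(T)$ for all $t$. Equivalently, $\lambda$ is Lipschitz and solves, in local coordinates, the linear equation
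\begin{equation}\label{eq:adj}
\dot\lambda+\lambda\, DU_t=0,
\end{equation}
where $\lambda$ is a row vector and $DU_t$ is the Jacobian matrix at $c(t)$.

The curve $c$ is a \emph{normal extremal trajectory} if it is the projection of a solution of the Hamiltonian system of $\frac12\sum_i\la\lambda,Y_i\ra^2$. In coordinates this system consists of $\dot c=U_t(c)$ and \eqref{eq:adj}, with $u_i=\la\lambda,Y_i\ra$.

The curve $c$ is an \emph{abnormal extremal trajectory} if $u$ is a critical point of the end-point map $u\mapsto c(T)$, with $c(0)$ fixed. By variation of constants \cite[Section~8.1]{ABB}, the differential of this map is
\[
v\longmapsto\int_0^T (P_{t,T})_*\big(v_1(t)Y_1+v_2(t)Y_2\big)\big|_{c(t)}\,dt .
\]
A covector $\lambda(T)$ annihilates its image exactly when $\la P_{t,T}^*\lambda(T),Y_i\ra=0$ for all $t$ and $i=1,2$. The two definitions therefore read as follows:
\begin{itemize}
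\item[(N)] $c$ is normal if and only if some adjoint $\lambda$ satisfies $\la\lambda,Y_i\ra=u_i$ for $i=1,2$;
\item[(A)] $c$ is abnormal if and only if some nonzero adjoint $\lambda$ satisfies $\la\lambda,Y_i\ra=0$ for $i=1,2$.
\end{itemize}
When there is no global frame, one cuts $c$ into finitely many arcs, uses a local frame on each, and requires $\lambda$ to be continuous. This makes no difference below, since the equations we obtain do not involve the frame.

\subsection{The adjoint equation in a coframe}

\begin{lemma}\label{l:adj}
Let $\eta_1,\dots,\eta_n$ be a coframe such that all the functions $\eta_a(Y_i)$ are constant. A Lipschitz curve $\lambda(t)=\sum_a h_a(t)\,\eta_a|_{c(t)}$ is adjoint if and only if
\[
\sum_a\big(\dot h_a\,\eta_a+h_a\,\iota_{\dot c}\,d\eta_a\big)=0\qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
For fixed $t$ the function $\eta_a(U_t)$ is constant. The coordinate expression of the Lie derivative and Cartan's formula thus give, at $c(t)$ and for almost every $t$,
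\[
\frac{d}{dt}\big(\eta_a|_{c(t)}\big)+\eta_a\,DU_t=\mathcal L_{U_t}\eta_a=\iota_{U_t}d\eta_a .
\]
By the Leibniz rule, the sum in the statement is the left-hand side of \eqref{eq:adj}.
\end{proof}

\section{The lifted sub-Riemannian structure}\label{s:lift}

We regard forms on $M$ as forms on $\lift M$, and set
\[
\theta=dw-A'.
\]
Then $\nu_1,\nu_2,\omega,\theta$ is a coframe with $\nu_i(Y_j)=\delta_{ij}$ and $\lift\D=\ker\omega\cap\ker\theta$, so Lemma~\ref{l:adj} applies to it. By \eqref{eq:rumin} and \eqref{eq:b},
\begin{equation}\label{eq:str}
d\omega=-\nu_1\wedge\nu_2,\qquad d\theta=-b\wedge\omega .
\end{equation}
Along a horizontal curve with $\dot\gamma=u_1X_1+u_2X_2$, the contribution of a covector $\alpha(t)\,\omega+q(t)\,\theta$ to the sum in Lemma~\ref{l:adj} is therefore
\begin{equation}\label{eq:key}
\alpha\,(u_2\nu_1-u_1\nu_2)+\big(\dot\alpha-q\,b(\dot\gamma)\big)\,\omega+\dot q\,\theta .
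\end{equation}

\subsection{Proof of Theorem~\ref{t:main}}

(a) At the covector $\xi+q\,dw$, with $\xi\in T^*M$, the sub-Riemannian Hamiltonian of $\lift M$ equals $H_q(\xi)$. It does not depend on $w$, so its Hamiltonian system is
\[
\dot q=0,\qquad \dot\xi=\vec H_q(\xi),\qquad \dot w=\partial_qH_q=A(\dot\gamma).
\]
The first two equations define the magnetic geodesics with charge $q$, and the third defines their horizontal lifts.

\smallskip
(b) The covectors annihilating $\lift\D$ are those of the form $\alpha\omega+q\theta$. By (A) and \eqref{eq:key}, the curve $\lift\gamma$ is abnormal if and only if there is a nonzero Lipschitz solution $(\alpha,q)$ of
\begin{equation}\label{eq:abn}
\alpha\,\dot\gamma=0,\qquad \dot\alpha=q\,b(\dot\gamma),\qquad \dot q=0\qquad\text{a.e.}
\end{equation}
Since $\iota_{\dot\gamma}\beta=b(\dot\gamma)\,\omega$, we must show that such a solution exists exactly when $b(\dot\gamma)=0$ a.e.

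If $b(\dot\gamma)=0$ a.e., take $(\alpha,q)=(0,1)$. Conversely, a nonzero solution satisfies
\[
\alpha\dot\alpha=q\,b(\alpha\dot\gamma)=0,
\]
so $\alpha^2$ is constant. If this constant is positive, the first relation gives $\dot\gamma=0$. If it is zero, then $q$ is a nonzero constant and the second relation gives $b(\dot\gamma)=0$. In both cases $b(\dot\gamma)=0$ a.e.

\smallskip
(c) Recall that $\eta([V,W])=-d\eta(V,W)$ whenever the one-form $\eta$ annihilates the fields $V$ and $W$. For $Z=[Y_1,Y_2]$, equations \eqref{eq:str} give in turn
\begin{equation}\label{eq:br}
\omega(Z)=1,\qquad \theta(Z)=0,\qquad \theta([Y_i,Z])=(b\wedge\omega)(Y_i,Z)=\beta_i .
\end{equation}
Hence $Y_1,Y_2,Z$ span the hyperplane $\ker\theta$ at every point, and some bracket of length three leaves this hyperplane exactly where $\beta\neq0$. There the growth vector is $(2,3,4)$.

In the same region $\lift\D\cap\ker b$ is a smooth line field, spanned by $-\beta_2Y_1+\beta_1Y_2$, and exactly one of its leaves passes through each point. By (b), the abnormal trajectories in the region are the Lipschitz curves tangent a.e.\ to this line field. In a flow box the transverse coordinates of such a curve are constant, so these curves are the Lipschitz paths in the leaves. \qed

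\subsection{Proof of Proposition~\ref{p:geo}}
Extend $g$ to $TM$ by declaring $X_0$ a unit normal to $\D$. We use only the following defining properties of the Tanno connection \cite{Tan}: $\nabla g=0$, $\nabla X_0=0$, and $\Tor(\D,\D)\subset\R X_0$. In particular, $\nabla$ preserves $\D$.

By (N) and the proof of (a), $\gamma$ is a magnetic geodesic with charge $q$ if and only if, for some function $\alpha$, the covector
\[
\lambda=u_1\nu_1+u_2\nu_2+\alpha\,\omega+q\,\theta
\]
is adjoint along a horizontal lift of $\gamma$. Indeed, the coefficient of $\theta$ is $\la\lambda,\partial_w\ra$, which is the charge. In view of \eqref{eq:key}, it remains to find the contribution of $u_1\nu_1+u_2\nu_2$ to the sum in Lemma~\ref{l:adj}.

Fix $t$, let $X=u_1(t)X_1+u_2(t)X_2$, and let $V$ be one of $X_1,X_2,X_0$. The functions $\nu_i(X)$, $\nu_i(V)$, $g(X,V)$ and $g(X,X)$ are constant, hence
\begin{align*}
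\sum_i u_i\,d\nu_i(X,V)=-g(X,[X,V])&=g\big(X,\,\Tor(X,V)-\nabla_XV+\nabla_VX\big)\\
&=-g(\tau(X),X)\,\omega(V)+g(\nabla_XX,V).
\end{align*}
Now $\nabla_{\dot\gamma}\dot\gamma=\sum_i\dot u_iX_i+\nabla_XX$ and $u_2\nu_1-u_1\nu_2=-g(J\dot\gamma,\cdot)$. Adding $\sum_i\dot u_i\nu_i$ and \eqref{eq:key}, with $q$ constant, we see that $\lambda$ is adjoint if and only if
\[
g\big(\nabla_{\dot\gamma}\dot\gamma-\alpha J\dot\gamma,\,\cdot\,\big)
+\big(\dot\alpha-g(\tau(\dot\gamma),\dot\gamma)-q\,b(\dot\gamma)\big)\,\omega=0 .
\]
The first summand is a combination of $\nu_1$ and $\nu_2$, so this is \eqref{eq:lorentz}. \qed

\section{Vanishing magnetic fields}\label{s:zero}

Theorem~\ref{t:main}(b) already covers curves that meet the zero locus, so only the step remains to be computed.

\begin{proof}[Proof of Theorem~\ref{t:step}]
We work near $\{p\}\times\R$. Let $\lift\D^k$ be the module of vector fields generated by the brackets of $Y_1,Y_2$ of length at most $k$. By \eqref{eq:br}, $\lift\D^2$ consists of all sections of $\ker\theta$. Since $\theta(\partial_w)=1$ and $[Y_i,\partial_w]=0$, we have
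\[
[Y_j,Z]\equiv\beta_j\,\partial_w \mod\lift\D^2,\qquad
[Y_i,f\partial_w]=(X_if)\,\partial_w\quad\text{for } f\in C^\infty(M).
\]
By induction, $\lift\D^{k+3}$ is generated by $\lift\D^2$ and the fields $(X_{i_m}\cdots X_{i_1}\beta_j)\,\partial_w$ with $0\le m\le k$. It spans the tangent space at $(p,w)$ exactly when $k\ge\ord_p\beta$, which proves the formula for the step.

Suppose now that $\beta(p)=0$. By this formula the step is $4$ if $\D_p\not\subset\ker L$, and at least $5$ otherwise. This proves (i), where $\ker L$ is a line, and (iii), where $\ker L=T_pM$. In case (ii) we have $\ker L=T_p\Sigma$, so the step is $4$ unless $T_p\Sigma=\D_p$. If $T_p\Sigma=\D_p$, the contact condition makes $[X_1,X_2]$ transverse to $\Sigma$ at $p$. Then $(X_1X_2-X_2X_1)\beta_j(p)\ne0$, so $\ord_p\beta=2$ and the step is $5$.
\end{proof}

\section{An example and a final remark}\label{s:final}

\begin{example}
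The following field is taken from \cite[Example~6.4]{BBF}. On the Heisenberg group, with $\omega=dz-\frac12(x\,dy-y\,dx)$, let $\beta=b\wedge\omega$ with $b=4z\,dx+x^2dy$. Its zero locus is the $y$-axis. The $x$-axis and the $y$-axis are both horizontal, and $b$ annihilates their tangent vectors. By Theorem~\ref{t:main}(b), every Lipschitz path in their union lifts to an abnormal trajectory, even if it enters and leaves the zero locus infinitely many times. No covectors have to be matched at the junctions, because $\theta$ is adjoint along the whole lift.
\end{example}

\begin{remark}
The discussion of \eqref{eq:abn} finds all the multipliers: along a nonconstant abnormal trajectory they are the constant multiples of $\theta$. Hence the differential of the end-point map has image exactly $\ker\theta$, and the trajectory has corank one, however degenerate the field is. Since $\alpha=\la\lambda,[Y_1,Y_2]\ra$ for $\lambda=\alpha\omega+q\theta$, the identity $\alpha\equiv0$ is the Goh condition. It is well known to be automatic in rank two \cite[Section~12.4]{ABB}, and here it is a consequence of the proof.
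\end{remark}

\begin{thebibliography}{Mon95}

\bibitem[ABB20]{ABB}
A.~Agrachev, D.~Barilari, and U.~Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge Stud. Adv. Math., vol.~181, Cambridge University Press, 2020.

\bibitem[BBF25]{BBF}
D.~Barilari, T.~Bossio, and V.~Franceschi, \emph{Magnetic flows on 3D contact sub-Riemannian manifolds via the Rumin complex}, arXiv:2504.09274.

\bibitem[Gro12]{Gro12}
E.~Grong, \emph{Submersions, Hamiltonian systems and optimal solutions to the rolling manifolds problem}, arXiv:1212.3651.

\bibitem[Gro20]{Gro20}
E.~Grong, \emph{Affine connections and curvature in sub-Riemannian geometry}, arXiv:2001.03817.

\bibitem[Hsu92]{Hsu}
L.~Hsu, \emph{Calculus of variations via the Griffiths formalism}, J. Differential Geom. \textbf{36} (1992), 551--589.

\bibitem[ILSS26]{ILSS}
A.~Ibort, M.~Leok, R.~Salmoni, and C.~Sard\'on, \emph{Dirac structures and reduction of optimal control problems with symmetries}, arXiv:2610.31033.

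\bibitem[JR15]{JR}
M.~J\'o\'zwikowski and W.~Respondek, \emph{A contact covariant approach to optimal control with applications to sub-Riemannian geometry}, arXiv:1509.01628.

\bibitem[Mit18]{Mit}
Y.~Mitsumatsu, \emph{Geometry and dynamics of Engel structures}, arXiv:1804.09471.

\bibitem[Mon95]{Mon95}
R.~Montgomery, \emph{Hearing the zero locus of a magnetic field}, Comm. Math. Phys. \textbf{168} (1995), 651--675.

\bibitem[Mon02]{Mon02}
R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Math. Surveys Monogr., vol.~91, American Mathematical Society, 2002.

\bibitem[Pia19]{Pia}
N.~Pia, \emph{Riemannian properties of Engel structures}, arXiv:1905.09006.

\bibitem[Rum94]{Rum}
M.~Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. \textbf{39} (1994), 281--330.

\bibitem[Tan89]{Tan}
S.~Tanno, \emph{Variational problems on contact Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{314} (1989), 349--379.

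\end{thebibliography}

\end{document}
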